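\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[lmargin=32mm,rmargin=32mm,tmargin=28mm,bmargin=28mm,footskip=10mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\baselinestretch}{1.1}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Maximum Queue-Number]{The Maximum Queue-Number of\\ Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{graph, queue layout, queue-number, stack-number, random regular graph}

\begin{abstract}
The maximum queue-number of graphs of bounded degree is determined up to an absolute constant factor. For every $\Delta\geq3$ and all $n\geq n(\Delta)$, the largest queue-number of an $n$-vertex graph with maximum degree $\Delta$ is $\Theta(\sqrt{\Delta}\,n^{1/2-1/(2\Delta-2)})$, and almost every $\Delta$-regular graph attains this order. Both the lower bound and the upper bound improve the previous ones by a power of $n$.
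\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, and are simple unless loops are explicitly allowed. Write $[t]=\{1,\dots,t\}$. Suppose that the vertices of a graph $G$ are linearly ordered. Edges $vw$ and $xy$ \emph{nest} if $v<x\leq y<w$, and they \emph{cross} if $v<x<w<y$. A set of edges is a \emph{queue} if no two of them nest, a \emph{stack} if no two of them cross, and a \emph{rainbow} if every two of them nest. The \emph{queue-number} of $G$ is the least $k$ such that, for some vertex ordering, $E(G)$ is a union of $k$ queues. The \emph{stack-number} is defined in the same way with stacks. Queue-number is due to Heath, Leighton and Rosenberg \cite{HLR,HR}.

How large can the queue-number of an $n$-vertex graph with maximum degree $\Delta\geq3$ be? Wood \cite{Wood} proved that for large $n$ it can be at least $c\sqrt{\Delta}\,n^{1/2-1/\Delta}$, where $c>0$ is absolute. A random ordering shows that it is always $O(\sqrt{\Delta n})$ \cite{HLR,DW04}. To our knowledge, neither bound has since been improved. We show that the correct exponent lies strictly between the two. Throughout, let
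\[
\gamma=\frac12-\frac{1}{2\Delta-2}=\frac{\Delta-2}{2\Delta-2}.
\]

\begin{theorem}\label{thm:Lower}
Let $\Delta\geq3$, and let $n\geq n(\Delta)$ with $\Delta n$ even. All but a $2^{-n}$ fraction of the labelled $\Delta$-regular $n$-vertex graphs have queue-number greater than $\frac{1}{1600}\sqrt{\Delta}\,n^{\gamma}$.
\end{theorem}

\begin{theorem}\label{thm:Upper}
There is an absolute constant $C$ such that for all $\Delta\geq3$ and $n\geq n(\Delta)$, every $n$-vertex graph with maximum degree at most $\Delta$ has queue-number at most $C\sqrt{\Delta}\,n^{\gamma}$.
\end{theorem}

The two bounds match in their dependence on both $n$ and $\Delta$. For cubic graphs, where the earlier bounds were $\Omega(n^{1/6})$ and $O(n^{1/2})$, the answer is $\Theta(n^{1/4})$.

For stack-number and fixed $\Delta$, Malitz \cite{Malitz} proved the analogous bounds $\Omega(n^{1/2-1/\Delta})$ and $O(n^{1/2})$. Eppstein et al.\ \cite[Section~7]{EHMNSW} ask for this gap to be closed. We improve the lower bound, and close the gap for bipartite graphs.

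\begin{theorem}\label{thm:Stack}
Theorem~\ref{thm:Lower} also holds for stack-number. Moreover, for $\Delta\geq3$ and $n\geq n(\Delta)$, the largest stack-number of a bipartite $n$-vertex graph with maximum degree at most $\Delta$ is $\Theta(\sqrt{\Delta}\,n^\gamma)$, with absolute implied constants.
\end{theorem}

The exponent $\gamma$ has appeared before. Hendrey, Norin, Steiner and Turcotte \cite{HNST} proved that $\Delta$-regular graphs have twin-width at most $n^{\gamma+o(1)}$, with equality for almost all of them. We know of no inequality between twin-width and queue-number strong enough to transfer either of their bounds. The methods are related, however, as we indicate below.

\section{Proof of Theorem~\ref{thm:Lower}}

As in \cite{BMW,Wood}, we compare the number of regular graphs with the number of graphs that have small queue-number. The count in \cite{Wood} spends a factor of $n!$ on the vertex ordering. We record only the interval of the ordering in which each vertex lies, and so count subgraphs of blow-ups of a smaller graph. Counting through blow-ups is also the basis of the lower bound in \cite{HNST}.

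\begin{lemma}[see \cite{BMW,Wood}]\label{lem:Regular}
For $n\geq n(\Delta)$ with $\Delta n$ even, there are at least $(n/(3\Delta))^{\Delta n/2}$ labelled $\Delta$-regular graphs on $n$ vertices.
\end{lemma}

\begin{lemma}\label{lem:Hosts}
Allow loops. There is a family of at most $4^t$ graphs on $[t]$, each with at most $3t$ edges, such that every queue on $[t]$ is contained in one of them. The same is true for stacks.
\end{lemma}

\begin{proof}
View an edge $vw$ with $v\leq w$ as the point $(v,w)$. Any two points of a queue are comparable coordinatewise. So the queue lies on a monotone lattice path from $(1,1)$ to $(t,t)$. There are $\binom{2t-2}{t-1}\leq4^t$ such paths, each with $2t-1$ points.

For stacks we may assume $t\geq3$. A stack is contained in a triangulation of the convex $t$-gon with a loop added at every vertex. Such a graph has $3t-3$ edges, and the number of triangulations is a Catalan number less than $4^t$.
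\end{proof}

\begin{lemma}\label{lem:Count}
Let $k,m,n$ be positive integers with $m/n\leq k\leq m$. The number of labelled $n$-vertex $m$-edge graphs with queue-number at most $k$ is at most
\[
\bfrac{2m}{k}^{n}\bfrac{23kn}{m}^{2m}.
\]
The same is true for stack-number.
\end{lemma}

\begin{proof}
Let $t=\lceil m/k\rceil$. Then $t\leq n$ and $m\leq kt\leq2m$. Take an ordering of such a graph $G$ in which $E(G)$ is a union of $k$ queues. Cut it into $t$ consecutive intervals, each with at most $2n/t$ vertices, and let $\phi(v)\in[t]$ be the index of the interval containing $v$. If the images under $\phi$ of two edges nest, then so do the edges. Thus the image of a queue is a queue, and $\phi$ maps $G$ into a union $H$ of $k$ graphs from Lemma~\ref{lem:Hosts}.

There are at most $t^n\leq(2m/k)^n$ choices for $\phi$, and at most $4^{kt}\leq16^m$ choices for $H$. Once these are fixed, the edges of $G$ are chosen from at most $3kt(2n/t)^2\leq12k^2n^2/m$ pairs of vertices. This leaves at most $(12\e k^2n^2/m^2)^m$ choices for $G$. The bound follows since $16\cdot12\e<23^2$. For stacks, replace nesting by crossing.
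\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
Let $m=\Delta n/2$ and $k=\lfloor\sqrt{\Delta}\,n^\gamma/1600\rfloor$. For large $n$ we have $m/n\leq k\leq m$. Let $p$ be the fraction of labelled $\Delta$-regular $n$-vertex graphs that have queue-number at most $k$. By Lemmata~\ref{lem:Regular} and \ref{lem:Count}, and since $\gamma(\Delta-1)=\Delta/2-1$,
\[
p^{1/n}\leq\frac{\Delta n}{k}\bfrac{46k}{\Delta}^{\Delta}\bfrac{3\Delta}{n}^{\Delta/2}
\leq\frac{80^\Delta k^{\Delta-1}}{(\Delta n)^{\Delta/2-1}}
\leq\frac{80\sqrt\Delta}{20^{\Delta-1}}<\frac12.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:Upper}}

We cover the graph twice by $\Delta$ simply structured subgraphs. Each subgraph supplies a random coordinate that changes little along its edges. This scheme goes back to the universal graphs of Alon and Capalbo \cite{AC}, and a version of it is used in \cite{HNST}. We order the vertices lexicographically by their coordinates, and bound the size of a rainbow one coordinate at a time. To obtain the right dependence on $\Delta$, we precede the coordinates by a short label. The labels at the ends of an edge determine, up to boundedly many possibilities, two subgraphs that contain it.

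Constants in $O(\cdot)$ are absolute, and those in $O_\Delta(\cdot)$ may depend on $\Delta$. In both cases $n$ is assumed large in terms of $\Delta$. An \emph{arc} is an ordered pair $(u,v)$ of adjacent vertices, with \emph{tail} $u$ and \emph{head} $v$.

We start with three standard tools.

\begin{lemma}[\cite{HR}]\label{lem:Rainbow}
If a vertex ordering of $G$ has no rainbow with more than $k$ edges, then $E(G)$ is a union of $k$ queues.
\end{lemma}

The second is a variant of the random ordering argument of \cite{HLR,DW04}.

\begin{lemma}\label{lem:Delete}
If $G$ has maximum degree at most $\Delta$ and $X\subseteq V(G)$, then the queue-number of $G$ exceeds that of $G-X$ by at most $4\sqrt{\Delta|X|}$.
\end{lemma}

\begin{proof}
Assume $X\neq\emptyset$, and let $m=\Delta|X|$ and $r=\lceil4\sqrt m\rceil$. Append $X$, in uniformly random order, to an optimal ordering of $G-X$. At most $m$ edges meet $X$, and each has its right end in $X$. Fix $r$ disjoint such edges, and mark an end in $X$ of each. The relative order of the marked ends is uniform, and is independent of the relative order of the unmarked ends. So these edges form a rainbow with the marked ends on the right with probability at most $1/r!$. Since $\binom mr2^r/r!\leq(2\e^2m/r^2)^r<1$, some outcome has no rainbow of $r$ edges meeting $X$. Apply Lemma~\ref{lem:Rainbow} to the edges meeting $X$.
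\end{proof}

The third is a simple case of the inequalities of Janson \cite{Janson}.

\begin{lemma}\label{lem:Tail}
Consider finitely many events, each determined by a specified subset of a family of independent random variables. Suppose that each event shares a variable with fewer than $L$ other events, where $L$ is a positive integer. If $Y$ is the number of events that occur, then $\Prob(Y\geq2\Ex Y+Lt)\leq\e^{-t}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Greedily split the events into $L$ classes so that no two events in a class share a variable. Let $Y_i$ be the contribution of the $i$-th class to $Y$. By independence, $\Ex\,\e^{Y_i}\leq\e^{(\e-1)\Ex Y_i}$. H\"older's inequality gives $\Ex\,\e^{Y/L}\leq\prod_i(\Ex\,\e^{Y_i})^{1/L}\leq\e^{2\Ex Y/L}$. Now apply Markov's inequality.
\end{proof}

Next we construct the cover. An $n$-vertex graph has \emph{bandwidth} at most $b$ if there is a bijection $\pi$ from its vertices to $\{0,\dots,n-1\}$ with $|\pi(u)-\pi(v)|\leq b$ for every edge $uv$. A \emph{pseudoforest} is a graph with at most one cycle in each component.

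\begin{lemma}[Alon and Capalbo \cite{AC}; see also {\cite[Section~3.2]{AN}}]\label{lem:AC}
Let $\Delta\geq2$. Every graph with maximum degree at most $\Delta$ has $\Delta$ spanning subgraphs of bandwidth at most $4$ such that each edge lies in exactly two of them.
\end{lemma}

The following lemma is in the same spirit, and we claim no novelty for it.

\begin{lemma}\label{lem:Factor}
Let $\Delta\geq2$. Every graph $G$ with maximum degree at most $\Delta$ has a spanning subgraph $F$ of bandwidth at most $2$ such that $G-E(F)$ has maximum degree at most $\Delta-2$.
\end{lemma}

\begin{proof}
The conclusion passes to subgraphs and disjoint unions, so we may assume that $G$ is connected and $\Delta$-regular. A cycle has bandwidth $2$, by a zigzag ordering that starts at any chosen vertex. Hence two disjoint cycles joined by a path also have bandwidth $2$. It suffices to find a spanning subgraph whose components are of these two kinds.

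Every $\Delta$-regular multigraph with at most one bridge has a $2$-factor. For even $\Delta$ this is Petersen's theorem. For odd $\Delta$ it is a case of a theorem of Hanson, Loten and Toft \cite{HLT}, which allows $\Delta-1$ bridges; see \cite[Theorem~2.1]{KRTWZ}. So assume that $G$ has at least two bridges.

The components left by deleting all bridges are the nodes of a tree. Let $B_1,\dots,B_r$ be its leaves, and let $H$ be the nonempty connected graph obtained from $G$ by deleting them. Let $u_iv_i$ be the bridge with $u_i\in V(H)$ and $v_i\in V(B_i)$. Two copies of $B_i$, with the copies of $v_i$ joined by an edge, form a $\Delta$-regular graph with one bridge. A $2$-factor contains no bridge, so $B_i$ has a $2$-factor $F_i$.

Now take two copies of $H$, and for each $i$ join the copies of $u_i$ by a new edge $e_i$. This multigraph is $\Delta$-regular. It is bridgeless, because $r\geq2$ and every bridge of $H$ has some $u_i$ on each side. Choose a $2$-factor of it. Let $F$ consist of the edges of this $2$-factor in the first copy of $H$, the edges $u_iv_i$ for which $e_i$ is in the $2$-factor, and $F_1,\dots,F_r$. Each component of $F$ is of the required kind.
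\end{proof}

The labels come from the next lemma. Listing an index for each of $d$ neighbours would take $d^{\Theta(d)}$ labels, which is too many. Families of perfect hash functions, as in Fredman and Koml\'os \cite{FK}, reduce this to an exponential number. We also need the pairs of labels to be evenly spread over the arcs.

\begin{lemma}\label{lem:Labels}
Let $\Delta\geq6$, $d=\lfloor\Delta/2\rfloor-2$, $Q=10^{4\Delta}$ and $n\geq n(\Delta)$. Let $G$ be an $n$-vertex graph with maximum degree at most $\Delta$. For each vertex $v$, let $O_1(v)$ and $O_2(v)$ be sets of at most $d$ neighbours of $v$. Then there are maps $y:V(G)\to[Q]$ and $T_1,T_2:[Q]^2\to[d]$ such that:
\begin{enumerate}
\item[(i)] for all $v$ and $j$, the map $w\mapsto T_j(y(v),y(w))$ is injective on $O_j(v)$;
\item[(ii)] for all $a,b\in[Q]$, at most $440\Delta n/Q^2$ arcs $(u,v)$ have $y(u)=a$ and $y(v)=b$.
\end{enumerate}
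\end{lemma}

\begin{proof}
Let $M=100^\Delta$ and identify $[Q]$ with $[M]^2$, writing $a=(a_1,a_2)$. A map into $[d]^2$ \emph{separates} a pair of sets $(B_1,B_2)$ if its $j$-th coordinate is injective on $B_j$ for $j=1,2$. When $|B_1|,|B_2|\leq d$, a uniformly random map does so with a probability $\rho(|B_1|,|B_2|)\geq(d!/d^d)^2\geq\e^{-\Delta}$. By symmetry, this probability is unchanged if the value of the map at one point is prescribed.

There are maps $\tau_a:[M]\to[d]^2$, for $a\in[M]^2$, with the following properties.
\begin{enumerate}
\item[(P1)] For all $x\in[M]$ and all $B_1,B_2\subseteq[M]$ of size at most $d$, the map $\tau_{(x,h)}$ separates $(B_1,B_2)$ for at least $\frac12\rho(|B_1|,|B_2|)M$ values $h\in[M]$.
\item[(P2)] For all $a\neq b$, the map $x\mapsto(\tau_a(x),\tau_b(x))$ takes each value at most $(1+1/\Delta)M/d^4$ times.
\end{enumerate}
Indeed, by Chernoff's bounds, independent uniformly random maps fail with probability at most
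\[
M^{2\Delta}\exp(-\e^{-\Delta}M/8)+M^4\Delta^4\exp(-M/(3\Delta^6))<1.
\]
Fix such maps, and let $T_j(a,b)$ be the $j$-th coordinate of $\tau_a(b_1)$.

Partition $V(G)$ into $\Delta^2+1$ classes so that vertices in the same class are at distance at least $3$. Going through the classes in turn, give each vertex $v$ a colour $\chi(v)\in[M]$, chosen uniformly from those not yet used within distance $2$ of $v$. Any $r$ given vertices receive prescribed colours with probability at most
\begin{equation}\label{eq:Spread}
(M-\Delta^2)^{-r}\leq\bfrac{1+1/\Delta}{M}^{r}.
\end{equation}
Say that a label $a$ \emph{suits} $v$ if $a_1=\chi(v)$ and $\tau_a\circ\chi$ separates $(O_1(v),O_2(v))$. Put $\rho_v=\rho(|O_1(v)|,|O_2(v)|)$. The neighbours of $v$ have distinct colours, so at least $\rho_vM/2$ labels suit $v$, by (P1). Let $y(v)$ be one of them, chosen uniformly and independently. Then (i) holds.

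Fix an arc $(u,v)$ and labels $a\neq b$. (Adjacent vertices never have equal labels.) Let $U$ be the set of vertices other than $u,v$ that are adjacent to $u$ or $v$, so $|U|\leq2\Delta-2$. If $a$ suits $u$ and $b$ suits $v$, then $\chi(u)=a_1$ and $\chi(v)=b_1$. This prescribes $\tau_a\circ\chi$ at $v$ and $\tau_b\circ\chi$ at $u$. There remain $\rho_u\rho_vd^{4|U|}$ possibilities for the restrictions of these two maps to $U$. By (P2), each possibility arises from at most $((1+1/\Delta)M/d^4)^{|U|}$ colourings of $U$. By \eqref{eq:Spread},
\[
\Prob(a\text{ suits }u\text{ and }b\text{ suits }v)\leq(1+1/\Delta)^{2|U|+2}\,\frac{\rho_u\rho_v}{M^2}\leq\frac{\e^4\rho_u\rho_v}{M^2}.
\]
Hence $\Prob(y(u)=a,\,y(v)=b)\leq4\e^4/M^4<219/Q^2$.

We may make the choices at each vertex by means of an independent random variable attached to that vertex. Then $y(v)$ depends only on the variables within distance $2\Delta^2+1$ of $v$. So Lemma~\ref{lem:Tail} applies to the number of arcs labelled $(a,b)$, with $L=O_\Delta(1)$ and $t=\ln n$. With probability at least $1-Q^2/n>0$, all of these numbers are at most $438\Delta n/Q^2+L\ln n$. This gives (ii).
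\end{proof}

\begin{lemma}\label{lem:Cover}
Let $\Delta\geq3$ and $n\geq n(\Delta)$, and let $G$ be an $n$-vertex graph with maximum degree at most $\Delta$. Then there are spanning subgraphs $G_1,\dots,G_\Delta$, an integer $Q\leq10^{4\Delta}$, and a map $y:V(G)\to[Q]$ such that:
\begin{enumerate}
\item[(a)] $G_1$, $G_2$ and $G_3$ have bandwidth at most $4$, and every other $G_i$ has bandwidth at most $4$ or is a pseudoforest;
\item[(b)] for all $a,b\in[Q]$, at most $440\Delta n/Q^2$ arcs $(u,v)$ have $y(u)=a$ and $y(v)=b$;
\item[(c)] for all $a,b\in[Q]$, there is a set $J(a,b)\subseteq[\Delta]$ of size at most $9$ such that each of these arcs lies in $G_i$ for at least two indices $i\in J(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta\leq5$, use Lemma~\ref{lem:AC} with $Q=1$. Suppose that $\Delta\geq6$. Two applications of Lemma~\ref{lem:Factor} split $G$ into spanning subgraphs $F$ and $F'$ of bandwidth at most $2$, and a spanning subgraph $H$ of maximum degree at most $D=\Delta-4$. Put $G_1=G_2=F$ and $G_3=G_4=F'$. Let $d=d_1=d_2=\lfloor D/2\rfloor$ and $d_3=D-2d\in\{0,1\}$. Each $d_j$ is at most $D/2$.

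Form a network from the paths
\[
\text{source}\to e\to(e,j)\to(v,j)\to\text{sink},
\]
where $e\in E(H)$, $v$ is an end of $e$, and $j\in[3]$. Give the four links of such a path the capacities $2$, $1$, $1$ and $d_j$ respectively. Sending $d_j/D$ along each path gives a feasible flow of value $2|E(H)|$, so there is an integral flow of this value. Let $O_j(v)$ be the set of $w$ such that the integral flow uses $(vw,j)\to(v,j)$. Then $|O_j(v)|\leq d_j$. Also, for each edge $vw$ of $H$ there are two distinct $j$ such that $w\in O_j(v)$ or $v\in O_j(w)$.

Apply Lemma~\ref{lem:Labels} to $G$ and the sets $O_1(v),O_2(v)$. This gives (b). For $j\in[2]$ and $i\in[d]$, let $G_{4+(j-1)d+i}$ have the edges $vw$ with $w\in O_j(v)$ and $T_j(y(v),y(w))=i$. If $d_3=1$, let $G_\Delta$ have the edges $vw$ with $w\in O_3(v)$. Each of these graphs has an orientation with outdegree at most $1$, and is therefore a pseudoforest. This gives (a). For (c), let $J(a,b)$ consist of $1,2,3,4,\Delta$ and the numbers $4+(j-1)d+T_j(a,b)$ and $4+(j-1)d+T_j(b,a)$ for $j\in[2]$.
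\end{proof}

The graphs $G_4,\dots,G_\Delta$ will be cut into small pieces, using a well-known fact.

\begin{lemma}\label{lem:Cut}
Let $L$ be a positive integer. From an $n$-vertex graph that is a pseudoforest or has bandwidth at most $4$, one can delete at most $4n/L$ vertices so that every remaining component has at most $L$ vertices.
\end{lemma}

\begin{proof}
In an ordering of bandwidth at most $4$, alternately keep $L$ vertices and delete $4$. In a pseudoforest, consider only the components with more than $L$ vertices. Delete a vertex from each of their cycles, and root the resulting trees. Then repeatedly delete a deepest vertex whose subtree has more than $L$ vertices, and set the rest of that subtree aside. Each of these two steps deletes at most $n/L$ vertices.
\end{proof}

For $G_1$, $G_2$ and $G_3$ we use a random walk that rarely repeats a value at short range, and has independent values at long range. Identify $\Z_N$ with the ordered set $\{0,\dots,N-1\}$. A random map $f$ into $\Z_N$ is \emph{shift-invariant} if $f+1$ has the same distribution as $f$. Each value of such a map is uniformly distributed.

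\begin{lemma}\label{lem:Walk}
Let $Z_0,Z_1,\dots$ be independent and uniform in $\Z_s$. There is a shift-invariant random map $W:\{0,1,2,\dots\}\to\Z_s$ such that $W(x+1)-W(x)\in\{1,2\}$ for all $x$, and the restriction of $W$ to each set $\{qs,\dots,qs+s-1\}$ depends only on $Z_q$ and $Z_{q+1}$ and takes each value at most twice.
\end{lemma}

\begin{proof}
Let $\delta_q\in\{0,\dots,s-1\}$ be congruent to $Z_{q+1}-Z_q$. For $0\leq t<s$, put
\[
W(qs+t)=Z_q+t+\min\{t,\delta_q\}\pmod s.
\]
At $t=s$ the right side equals $Z_{q+1}=W(qs+s)$, so every step is $1$ or $2$. For $0\leq t<s$ the integers $t+\min\{t,\delta_q\}$ are distinct and lie between $0$ and $2s-2$, so each residue occurs at most twice. Adding $1$ to every $Z_q$ adds $1$ to $W$.
\end{proof}

A \emph{staircase} is a subset of $\Z_N^2$ that can be listed so that the first coordinates are nondecreasing and the second coordinates are nonincreasing. Every staircase lies in a maximal one. The maximal ones are lattice paths, and there are at most $4^N$ of them.

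\begin{lemma}\label{lem:Stair}
Let $S\subseteq\Z_N^2$ be a staircase. Each element of $\Z_N$ equals $b-a$ for at most two points $(a,b)\in S$. In particular, $|S|\leq2N$. If $f$ is a shift-invariant random map into $\Z_N$, then $\Prob((f(u),f(v))\in S)\leq2/N$ for all $u$ and $v$.
\end{lemma}

\begin{proof}
The integer $b-a$ strictly decreases along $S$ and has absolute value less than $N$. This proves the first claim. The last claim follows from the first, because shift-invariance gives $\Prob(f(u)=a,\,f(v)=b)=\frac1N\Prob(f(v)-f(u)=b-a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Upper}]
Let $G$ be the given graph. Take $G_1,\dots,G_\Delta$, $Q$ and $y$ from Lemma~\ref{lem:Cover}, and let
\[
s=\left\lceil(\Delta n/Q^2)^{1/(2\Delta-2)}\right\rceil.
\]
Since $n$ is large,
\[
Qs^{\Delta-2}\leq2Q^{1/(\Delta-1)}(\Delta n)^\gamma\leq2\cdot10^6\sqrt\Delta\,n^\gamma.
\]
We shall find a set $X$ of $O_\Delta(n/s^3)$ vertices, and an ordering of $G-X$ in which every rainbow has $O(Qs^{\Delta-2})$ edges. The theorem then follows from Lemmata~\ref{lem:Rainbow} and \ref{lem:Delete}, because $\sqrt{\Delta|X|}=O_\Delta(s^{\Delta-5/2})$.

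\medskip\noindent\emph{The coordinates.}
By Lemma~\ref{lem:Cut}, there is a set $X_0$ of at most $4\Delta n/s^3$ vertices such that, for every $i\geq4$, each component of $G_i-X_0$ has at most $s^3$ vertices. By the prime number theorem, there are distinct primes $p_4,\dots,p_\Delta$ between $s$ and $(1+1/\Delta)s$. Let $N_0$ be their product, with $N_0=1$ if $\Delta=3$. Then
\[
s^{\Delta-3}\leq N_0\leq\e s^{\Delta-3}.
\]
For each $i\geq4$, give each component of $G_i-X_0$ an independent uniform element of $\Z_{p_i}$. By the Chinese remainder theorem, these elements define a shift-invariant random map $f_0:V(G)\setminus X_0\to\Z_{N_0}$ such that
\begin{equation}\label{eq:Divide}
p_i\text{ divides }f_0(v)-f_0(u)\qquad\text{if }i\geq4\text{ and }uv\in E(G_i-X_0).
\end{equation}

For $j\in[3]$, let $\pi_j$ be a bijection showing that $G_j$ has bandwidth at most $4$. Put $N_j=s$ and $f_j=W_j\circ\pi_j$, where $W_1,W_2,W_3$ are copies of the map in Lemma~\ref{lem:Walk}, independent of each other and of $f_0$. Then
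\begin{equation}\label{eq:Small}
f_j(v)-f_j(u)\in\{-8,\dots,8\}\pmod s\qquad\text{if }j\in[3]\text{ and }uv\in E(G_j).
\end{equation}
The sets $\pi_j^{-1}(\{qs,\dots,qs+s-1\})$ are called \emph{$j$-segments}.

For $0\leq j\leq4$, partition the arcs of $G-X_0$ into \emph{$j$-cells} as follows. Two arcs are in the same $j$-cell if each of the maps $y,f_0,\dots,f_{j-1}$ agrees on their tails and agrees on their heads. Thus the $0$-cells are determined by $y$ alone, and $f_j$ splits each $j$-cell into $(j+1)$-cells. For each $j$, the number of $j$-cells is at most $\Delta n$. For a subset $A$ of a $j$-cell, where $j\leq3$, and a staircase $S\subseteq\Z_{N_j}^2$, write
\[
A[S]=\{(u,v)\in A:(f_j(u),f_j(v))\in S\}.
\]

\medskip\noindent\emph{Choosing $f_0$, $f_1$ and $f_2$.}
Let $j\in\{0,1,2\}$ and condition on $f_0,\dots,f_{j-1}$, which fixes the $j$-cells. By Lemma~\ref{lem:Stair}, $\Ex|A[S]|\leq2|A|/N_j$ for each $j$-cell $A$ and staircase $S$.

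The values of $f_0$ at the ends of an arc depend on fewer than $2\Delta$ independent variables, and each variable affects at most $2\Delta s^3$ arcs. For $f_1$ and $f_2$, an arc depends on at most $4$ variables, and each variable affects at most $4\Delta s$ arcs. So Lemma~\ref{lem:Tail} applies to $|A[S]|$ with $L=L_j$, where $L_0=4\Delta^2s^3$ and $L_1=L_2=16\Delta s$. Take $t=5|S|\ln n$. Since $N_j\leq n$, there are at most $n^{2r}$ staircases with $r$ points. Hence, with probability at least $1-3\Delta n\sum_{r\geq1}n^{-3r}>1/2$,
\begin{equation}\label{eq:Load}
|A[S]|\leq\frac{4|A|}{N_j}+5L_j|S|\ln n
\end{equation}
for all $j\in\{0,1,2\}$, all $j$-cells $A$, and all staircases $S$.

For $f_3$ we need a smaller error term, and this requires almost complete independence inside each $3$-cell. For a $3$-segment $P$, let $P^+$ consist of $P$ and its neighbours in $G$. Call $P$ \emph{crowded} if $(f_1,f_2)$ is constant on some set $B$ of $45$ vertices of $P^+$. Let $X_1$ be the union of the crowded $3$-segments.

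Say that two vertices are \emph{near} if they lie in equal or consecutive $j$-segments for some $j\in\{1,2\}$. By Lemma~\ref{lem:Walk}, a set $B$ as above has at most two vertices in each $1$-segment and in each $2$-segment. So each vertex of $B$ is near at most $10$ others, and $B$ contains five vertices of which no two are near. For five fixed vertices of which no two are near, the values of $(f_1,f_2)$ are independent and uniform, and thus all agree with probability $s^{-8}$. Since $|P^+|\leq(\Delta+1)s$, the segment $P$ is crowded with probability at most $(\Delta+1)^5s^{-3}$. By Markov's inequality, $|X_1|\leq2(\Delta+1)^5n/s^3$ with probability at least $1/2$.

Fix $f_0,f_1,f_2$ so that this bound and \eqref{eq:Load} both hold, and put $X=X_0\cup X_1$.

\medskip\noindent\emph{Choosing $f_3$.}
For a $3$-cell $A$, let $A'$ be the set of its arcs with no end in $X_1$. The map $(f_1,f_2)$ is constant on the tails of $A$, and constant on the heads of $A$. An arc with an end in a $3$-segment $P$ has both ends in $P^+$. So at most $44^2$ arcs of $A'$ have an end in $P$ if $P$ is not crowded, and none do if $P$ is crowded. Thus Lemma~\ref{lem:Tail} applies to $|A'[S]|$ with the absolute constant $L_3=8\cdot44^2$. Take $t=2s$, and sum over all $3$-cells and all maximal staircases. Since $\Delta n\,4^s\e^{-2s}<1$, we can fix $f_3$ so that
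\begin{equation}\label{eq:Last}
|A'[S]|\leq\frac{4|A|}{s}+2L_3s
\end{equation}
for all $3$-cells $A$ and all staircases $S$.

\medskip\noindent\emph{The ordering.}
Order the vertices of $G-X$ lexicographically by
\[
(y,\,f_0,\,f_1,\,f_2,\,f_3,\,\pi_3).
\]
Regard each edge of a rainbow as an arc from its left end to its right end. From the outermost arc inwards, the tails increase and the heads decrease. So $y(v)-y(u)$ strictly decreases whenever the pair $(y(u),y(v))$ changes, and the rainbow meets at most $2Q$ of the $0$-cells. By Lemma~\ref{lem:Cover}(c), it is a union of at most $2Q\binom92$ rainbows $R$ of the following kind: $R$ lies in a single $0$-cell, and there is a two-element set $I\subseteq[\Delta]$ such that $R$ lies in $G_i$ for both $i\in I$. It remains to show that such a rainbow $R$ has $O(s^{\Delta-2})$ arcs.

Let $c_j$ be the number of $j$-cells that meet $R$, and let $m_j$ be the total number of arcs in these cells. Then $1=c_0\leq c_1\leq\dots\leq c_4$, and $m_0\leq440s^{2\Delta-2}$ by Lemma~\ref{lem:Cover}(b). Let $A$ be a $j$-cell with $j\leq3$. Since the order is lexicographic,
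\[
S_A=\{(f_j(u),f_j(v)):(u,v)\in R\cap A\}
\]
is a staircase. Its points correspond to the $(j+1)$-cells inside $A$ that meet $R$, and the union of these cells is $A[S_A]$.

We bound $|S_A|$ by counting differences, using Lemma~\ref{lem:Stair}. By \eqref{eq:Divide},
\[
c_1\leq\frac{2N_0}{\prod_{i\in I\setminus[3]}p_i}\leq2\e\,s^{\Delta-3-|I\setminus[3]|}.
\]
For $j\in[3]$ we always have $c_{j+1}\leq2sc_j$, and if $j\in I$ then $c_{j+1}\leq34c_j$ by \eqref{eq:Small}.

Suppose first that $3\in I$. These bounds give $c_4=O(s^{\Delta-2})$. In a single $4$-cell, the tails are ordered by $\pi_3$, and so are the heads. Thus $\pi_3(v)-\pi_3(u)$ takes distinct values on the arcs $(u,v)$ of $R$ in that cell. These values lie between $-4$ and $4$, because $R$ lies in $G_3$. Hence $|R|\leq9c_4=O(s^{\Delta-2})$.

Now suppose that $3\notin I$. The same bounds give $c_3=O(s^{\Delta-3})$. Summing \eqref{eq:Load}, with $S=S_A$, over the $j$-cells that meet $R$ gives
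\[
m_{j+1}\leq\frac{4m_j}{N_j}+5L_jc_{j+1}\ln n\qquad(j=0,1,2).
\]
Since $\ln n=O_\Delta(\ln s)$, we obtain in turn
\begin{align*}
m_1&\leq4m_0/s^{\Delta-3}+O_\Delta(s^{\Delta}\ln s)=O(s^{\Delta+1}),\\
m_2&\leq4m_1/s+O_\Delta(s^{\Delta-2}\ln s)=O(s^{\Delta}),\\
m_3&\leq4m_2/s+O_\Delta(s^{\Delta-2}\ln s)=O(s^{\Delta-1}).
\end{align*}
Finally, $R\cap A\subseteq A'[S_A]$ for each $3$-cell $A$. Summing \eqref{eq:Last} over the $3$-cells that meet $R$ gives
\[
|R|\leq\frac{4m_3}{s}+2L_3sc_3=O(s^{\Delta-2}).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:Stack}}

For bipartite graphs, queues can be turned into stacks. This is known from work on track layouts; we recall the short argument.

\begin{lemma}[see \cite{DPW,DW05}]\label{lem:Bipartite}
The stack-number of a bipartite graph is at most twice its queue-number.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the colour classes, and take an optimal ordering $<$ with its queues. Split each queue into two parts, according to the class containing the left end of each edge. Form a new ordering by listing $A$ in increasing order and then $B$ in decreasing order. Suppose that edges $ab$ and $a'b'$ of one part cross in the new ordering, where $a,a'\in A$ and $a<a'$. Then $b'<b$. So either $a<a'<b'<b$ or $b'<b<a<a'$. In both cases the two edges nested originally, which is a contradiction.
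\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Stack}]
Lemma~\ref{lem:Count} covers stack-number, so the proof of Theorem~\ref{thm:Lower} gives the first claim. The upper bound for bipartite graphs follows from Theorem~\ref{thm:Upper} and Lemma~\ref{lem:Bipartite}.

For the lower bound we may assume that $n$ is even, since an isolated vertex can be added. Let $m=\Delta n/2$. For fixed $\Delta$, the number of $\Delta$-regular bipartite graphs with two given colour classes of size $n/2$ is
\[
(1+o(1))\,\e^{-(\Delta-1)^2/2}\,\frac{m!}{(\Delta!)^n};
\]
see McKay and Wang \cite{MW}. Since $m!\geq(m/\e)^m$ and $\Delta!\leq(2\Delta/3)^\Delta$, we have $m!/(\Delta!)^n\geq(9n/(8\e\Delta))^m$. As $9/(8\e)>1/3$, for large $n$ there are at least $(n/(3\Delta))^m$ of these graphs. This is the bound in Lemma~\ref{lem:Regular}, so the calculation proving Theorem~\ref{thm:Lower} applies to them. Hence one of them has stack-number greater than $\frac1{1600}\sqrt\Delta\,n^\gamma$.
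\end{proof}

\end{document}
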